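# Null models for network data beyond the structural cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perry and Wolfe proved that, in a broad class of network null models, the maximum likelihood estimate is close to $\log(d_i/\sqrt S)$, where the $d_i$ are the degrees and $S$ is their sum. Their theorem, like its recent refinement, needs the maximum degree $\Delta$ to be a small multiple of $\sqrt S$. We remove this restriction. Let $\theta$ be the share of $S$ carried by the $\Delta+1$ largest degrees. For a class of links including logit and complementary log-log, the error is at most $\frac12\log\frac1{1-2\theta}$. This is best possible for every $\theta<\frac12$, and above $\frac12$ the estimate can fail to exist. For these two links we determine the error within absolute constant factors whenever it is small, which gives necessary and sufficient conditions for the approximation. We also strengthen the theorem for the whole Perry–Wolfe class and extend it to degree-corrected blockmodels.

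## 1. Setting and previous results

Let $G$ be a simple graph on $n\ge3$ vertices, with adjacency matrix $X$ and degrees $\Delta=d_1\ge\dots\ge d_n\ge1$. Put
$$S=\sum_i d_i,\qquad \pi_i=\frac{d_i}S,\qquad \tilde\alpha_i=\log\frac{d_i}{\sqrt S},\qquad \tilde p_{ij}=\frac{d_id_j}S,\qquad \varepsilon_0=\frac{\Delta^2}S .$$

A *null model* gives each pair an edge probability $p_{ij}$ that is a $C^1$ function of $(\alpha_i,\alpha_j)$. We write $t_{ij}=e^{\alpha_i+\alpha_j}$ and $p_{ij}=t_{ij}e^{\varepsilon_{ij}}$. Where all $p_{ij}<1$, the log-likelihood is
$$\ell(\alpha)=\sum_{i<j}\bigl\{X_{ij}\log p_{ij}+(1-X_{ij})\log(1-p_{ij})\bigr\}.$$
A *solution* is a zero $\hat\alpha$ of $\nabla\ell$. Its *error* is
$$\delta=\|\hat\alpha-\tilde\alpha\|_\infty .$$

The standard models have $p_{ij}=F(t_{ij})$, with link $F(t)=t$ (log), $t/(1+t)$ (logit, the $\beta$-model of [4]) or $1-e^{-t}$ (cloglog). For these links each term of $\ell$ is concave in $\alpha_i+\alpha_j$, so every solution is a maximum likelihood estimate (MLE). For logit and cloglog the concavity is strict, so there is at most one solution.

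The best previous approximation theorems that I know of are the following.

* **Perry and Wolfe [1, Theorem 1].** Suppose that $\varepsilon_{ij}$ and its partial derivatives up to order three are bounded in absolute value by $C_0t_{ij}$, and put $C=1+C_0$. If $\varepsilon_0\le1/(225C^2)$, there is a solution with $\delta\le10C\varepsilon_0$. For logit this reads $\delta\le20\varepsilon_0$ when $\varepsilon_0\le1/900$.
* **Mehrdad [2, Proposition 6.5].** For logit, if the MLE exists and $\varepsilon_0\le1/80$, then $1-20\varepsilon_0\le e^{\hat\alpha_i-\tilde\alpha_i}\le1+38\varepsilon_0$ for all $i$.

Both stop at the *structural cutoff* $\Delta\asymp\sqrt S$, and it is remarked in [2] that the entrywise approximation fails beyond it. We determine exactly when the approximation survives.

Gao and Ohapkin [3] passed the cutoff for a different object, the uniformly random graph with given degrees. They showed that its edge probabilities are $(1+o(1))d_id_j/(S+d_id_j)$ when $d_1+\dots+d_\Delta=o(S)$. Our parameter $\theta$ is adapted from theirs. Exact criteria for the existence of the logit MLE are given in [5, 6]; our main contribution is the error bounds.

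## 2. Results

All results are deterministic, as in [1]. Let $N[i]$ be the closed neighbourhood of $i$, and define
$$\theta=\sum_{j\le\Delta+1}\pi_j,\qquad \omega_i=\sum_{j\in N[i]}\pi_j,\qquad \eta_i=\sum_{j=1}^n\pi_j\min(1,\tilde p_{ij}),\qquad \rho=\frac{d_1d_2}S .$$
Put $\omega=\max_i\omega_i$ and $\eta=\max_i\eta_i=\eta_1$. We show in Section 3 that
$$\omega\le\theta\le2\rho\le2\varepsilon_0,\qquad \theta^2/3\le\eta\le\min(\theta,\varepsilon_0).\tag{1}$$

For a link $F$, set
$$a(t)=\frac{tF'(t)}{F(t)},\qquad b(t)=\frac{F'(t)}{1-F(t)} .$$
Call a $C^1$ link $F:(0,\infty)\to(0,1)$ *saturating* if $F(t)/t\to1$ as $t\to0$ and, for some $\lambda\in[0,1]$,
$$1-t\le a(t)\le\frac1{1+\lambda t}\le b(t)\le1\qquad(t>0).\tag{2}$$
Logit is saturating with $\lambda=1$, since $a=b=1/(1+t)$. Cloglog is saturating with $\lambda=0$, since $b=1$ and $a=t/(e^t-1)\in[1-t/2,\,1]$.

**Theorem 1 (the sharp bound).** *Let $F$ be any saturating link.*

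*(a) If $\theta<\frac12$, an MLE exists, and every solution satisfies*
$$\delta\le\frac12\log\frac1{1-2\theta},\qquad 1-2\theta\le\frac{p_{ij}(\hat\alpha)}{F(\tilde p_{ij})}\le\frac1{1-2\theta}\quad(i\ne j).$$

*(b) For every $\vartheta\in(0,\frac12)$ there are graphs with $\theta\to\vartheta$ and $\delta\to\frac12\log\frac1{1-2\vartheta}$. There are also graphs with $\theta\to\frac12$ that have no solution.*

*(c) Let $\ell_0=\sum_id_i\tilde\alpha_i-S/2$, which does not depend on the link. If $\theta\le\frac14$, then*
$$0\le\frac{\max\ell-\ell_0}{|\ell_0|}\le\frac{6\theta}{\log(e/\theta)} .$$

The next theorem gives the order of the error for each individual graph.

**Theorem 2 (matching upper and lower bounds).**

*(a) For logit, any solution has $\delta\ge\eta/5$. If $\eta\le1/48$, the MLE exists and $\delta\le4\eta$.*

*(b) For cloglog, any solution has $\delta\ge\omega/4$. If $\omega\le1/4$, the MLE exists and $\delta\le2\omega$.*

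*Hence, along any sequence of graphs, the logit MLE eventually exists with $\delta\to0$ if and only if $\theta\to0$. For cloglog the necessary and sufficient condition is $\omega\to0$.*

The two conditions are different. For $k\ge4$ disjoint stars with $k$ leaves each, $\omega=1/k$ and $\eta\ge1/4$. The cloglog error is then at most $2/k$, while the logit error is at least $1/20$.

**Corollary 3 (power laws).** *Fix $\tau>2$ and suppose that $d_j\asymp(n/j)^{1/(\tau-1)}$ uniformly in $j$. Then $\delta\to0$ for every saturating link. For logit,*
$$\delta\asymp\begin{cases}n^{-(\tau-2)^2/(\tau-1)},&2<\tau<3,\\ n^{-1/2}\log n,&\tau=3,\\ n^{-(\tau-2)/(\tau-1)},&\tau>3.\end{cases}$$

Here $\varepsilon_0\asymp n^{-(\tau-3)/(\tau-1)}$. Thus [1, 2] give convergence only for $\tau>3$, and in that range their bounds are too large by a factor of order $\Delta$.

For logit we also obtain an essentially optimal bound in terms of $\Delta$ and $S$ alone.

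**Theorem 4.** *If $\Delta(\Delta+2)<S$, the logit MLE exists and*
$$\delta\le-\tfrac12\log\bigl(1-\Delta(\Delta+2)/S\bigr).$$
*Every non-complete regular graph has $\delta=-\frac12\log(1-\Delta(\Delta+1)/S)$. A complete graph has $S=\Delta(\Delta+1)$ and no MLE.*

For large $\Delta$, the thresholds $1/900$ and $1/80$ for $\varepsilon_0$ therefore become $1$, and the leading constants $20$ and $38$ become $\frac12$. Neither can be improved.

The hypothesis of [1] holds for none of the nine data sets in Table 1 of that paper. The tabulated values of $\Delta$ and $S$ already show that Theorems 1(a) and 4 apply to four of them. Theorem 4 gives $\delta\le0.074$ (football), $0.127$ (network-science coauthorship), $0.016$ (power grid) and $0.044$ (high-energy theory).

We now turn to the whole Perry–Wolfe class. With $\partial_i=\partial/\partial\alpha_i$, put
$$a_{ij}=\partial_i\log p_{ij},\qquad b_{ij}=-t_{ij}^{-1}\,\partial_i\log(1-p_{ij}).$$
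For a link $F$ these are $a(t_{ij})$ and $b(t_{ij})$.

**Theorem 5 (general null models).** *Assume only that $|\varepsilon_{ij}|\le C_0t_{ij}$ and $|\partial_i\varepsilon_{ij}|\le C_0t_{ij}$ for all $i\ne j$. Put $C=1+C_0$.*

*(a) If $\rho\le1/(170C)$, then $\ell$ has a local maximum with $\delta\le C(2\omega+5\eta)\le9C\varepsilon_0$.*

*(b) Suppose also that $p_{ij}<1$ and $|b_{ij}|\le L$ everywhere, and put $C'=4488\,C(L+1)$. If $\theta\le1/C'$, then $\ell$ has a local maximum with $\delta\le C'\max(\omega,\eta)\le C'\theta$.*

*(c) For the log link, if $\rho<1$ and $\theta\le(1-\rho)^2/64$, there is an MLE with $\delta\le3\omega+12\eta/(1-\rho)$.*

Part (a) contains the theorem of [1], with weaker hypotheses and a stronger conclusion. Part (b) has no cutoff. Its extra hypothesis cannot simply be dropped: for the log link, $p_{12}\le1$ forces $\delta\ge\frac12\log\rho$, and for $2<\tau<3$ the graphs of Corollary 3 have $\theta\to0$ and $\rho\to\infty$.

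Section 8 proves the extension to degree-corrected blockmodels that was suggested in [1, §4.3].

## 3. Preliminaries

**Proof of (1).** Since $\pi$ is nonincreasing,
$$0\le w_j\le1\ \text{ and }\ \sum_jw_j\le\Delta+1\quad\Longrightarrow\quad\sum_j\pi_jw_j\le\theta.\tag{3}$$
This gives $\omega\le\theta$. It also gives $\eta\le\theta$, because $\sum_j\tilde p_{ij}=d_i$. Next, $\theta\le(d_1+d_1d_2)/S\le2\rho$, and $\eta\le\varepsilon_0$ because every $\tilde p_{ij}\le\varepsilon_0$.

Finally, write $\eta=u+v$, where $u=\sum_{\Delta\pi_j\ge1}\pi_j$ and $v=\Delta\sum_{\Delta\pi_j<1}\pi_j^2$. Applying Cauchy–Schwarz twice,
$$\theta\le u+\sqrt{(\Delta+1)v/\Delta}\le\sqrt u+\sqrt{2v}\le\sqrt{3\eta}.\qquad\square$$

**The likelihood equations as a scaling problem.** Define a matrix $B=B(\alpha)$ by
$$B_{ii}=0,\qquad B_{ij}=\frac{1-a_{ij}}{t_{ij}}\ \text{ on edges},\qquad B_{ij}=b_{ij}\ \text{ on non-edges}.$$
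Put $y_i=e^{\alpha_i-\tilde\alpha_i}$, so that $t_{ij}=d_i\pi_jy_iy_j$. Differentiating $\ell$ gives the exact identity
$$\partial_i\ell=d_i-\sum_jt_{ij}B_{ij}=d_i\Bigl(1-y_i\sum_j\pi_jB_{ij}y_j\Bigr).\tag{4}$$
For a saturating link, $B$ is symmetric, and its entries lie in $[0,1]$ by (2).

Beyond the cutoff, some off-diagonal entries of $B$ can be close to $0$. The next lemma needs control only of the row averages.

**Lemma 6.** *Let $B$ be symmetric with entries in $[0,1]$, and let $y>0$ satisfy $y_i\sum_j\pi_jB_{ij}y_j=1$ for all $i$. Put*
$$\kappa=\max_i\sum_j\pi_j(1-B_{ij}),\qquad \delta=\max_i|\log y_i| .$$
*Then $e^\delta=\max_iy_i$, and*
$$1-2\kappa\le e^{-2\delta}\le1-\kappa .$$

*Proof.* We have $1/y_i=\sum_j\pi_jB_{ij}y_j\le\max_jy_j$, so $e^\delta=\max_jy_j$. The equation for a row attaining $\kappa$ gives $1\le e^{2\delta}(1-\kappa)$.

For the other inequality, note that $\mu_{jk}=\pi_j\pi_ky_jy_kB_{jk}$ is a probability distribution on pairs, with both marginals equal to $\pi$. Use first $B_{jk}\le1$, and then $uv\ge u+v-1$ for $u,v\in[0,1]$. For every $i$ this gives
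$$y_i^{-2}=\sum_{j,k}\pi_j\pi_ky_jy_kB_{ij}B_{ik}\ \ge\ \sum_{j,k}\mu_{jk}B_{ij}B_{ik}\ \ge\ \sum_{j,k}\mu_{jk}(B_{ij}+B_{ik}-1)\ \ge\ 1-2\kappa.\quad\square$$

In particular,
$$\delta\ge\frac\kappa2,\qquad\text{and}\qquad\delta\le\frac\kappa{1-2\kappa}\ \text{ if }\kappa<\tfrac12.\tag{5}$$

The last display of the proof is a fractional form of the switching arguments used in [3]. A related three-vertex identity underlies the cycle-counting estimator of [7]. A threshold at density $\frac12$ also occurs in the analysis of Sinkhorn's algorithm [8].

The next lemma uses the classical separation argument for binary regression [9].

**Lemma 7.** *For a saturating link, $\ell$ attains its maximum if $\omega<\frac12$ or if $S>\Delta(\Delta+1)$.*

*Proof.* Let $h(v)$ be the largest of the numbers $-(v_i+v_j)$ over edges and $v_i+v_j$ over non-edges. Suppose that $h(v)\le0$ for some $v$ with $\|v\|_\infty=1$, and let $V_\pm=\{i:v_i=\pm1\}$.

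Every neighbour of a vertex in $V_-$ lies in $V_+$. Since there are no isolated vertices, $V_+\ne\emptyset$. Also $\pi(V_-)\le\pi(V_+)$, so $\pi(V_-)\le\frac12$. Each $i\in V_+$ is adjacent to every other vertex outside $V_-$. Hence $\omega\ge\frac12$.

Let $r=n-|V_-|$, so that $|V_+|\le r\le\Delta+1$. Each vertex of $V_+$ has at most $\Delta+1-r$ neighbours in $V_-$. Since $r$ is an integer,
$$S\le r\Delta+r(\Delta+1-r)=r(2\Delta+1-r)\le\Delta(\Delta+1).$$

Under either hypothesis, therefore, $h>0$ on the unit sphere. By compactness and homogeneity, $h(\alpha)\ge c\|\alpha\|_\infty$ for some $c>0$.

By (2), $b(t)\ge1/(1+t)$, so $F$ increases from $0$ to $1$. All terms of $\ell$ are negative, and hence
$$\ell(\alpha)\le\max\bigl\{\log F(e^{-h(\alpha)}),\ \log(1-F(e^{h(\alpha)}))\bigr\}\to-\infty$$
as $\|\alpha\|_\infty\to\infty$. $\square$

## 4. Proof of Theorem 1

**(a)** Existence follows from Lemma 7, since $\omega\le\theta$. We claim that
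$$1-B_{ij}\le\lambda t_{ij}B_{ij}+(1-\lambda)X_{ij}\qquad(i\ne j).\tag{6}$$
On a non-edge, (6) says that $b(t)(1+\lambda t)\ge1$. On an edge it says that $(1-a(t))(1+\lambda t)/t\ge\lambda$, which is equivalent to $a(t)\le1/(1+\lambda t)$. Both hold by (2).

At a solution, (4) gives $\sum_jt_{ij}B_{ij}=d_i$. Summing (6) and adding the diagonal term yields
$$\sum_j(1-B_{ij})\le\lambda d_i+(1-\lambda)d_i+1\le\Delta+1 .$$
By (3), $\kappa\le\theta$, and Lemma 6 gives $e^{-2\delta}\ge1-2\theta$.

Since $0<a\le1$, the map $s\mapsto\log F(e^s)$ is 1-Lipschitz. Thus $|\log(p_{ij}(\hat\alpha)/F(\tilde p_{ij}))|\le2\delta$, which is the second assertion.

**(b)** Take a clique $H$ on $k\ge2$ vertices, attach $k^2$ pendant leaves to each of its vertices, and add $N$ disjoint edges. Then
$$\Delta=k^2+k-1,\qquad S=k\Delta+k^3+2N,\qquad\theta=\frac{k\Delta+k^2}S .$$

If $N=0$, then $\theta\to\frac12$ as $k\to\infty$. Let $v=1$ on $H$ and $v=-1$ on the leaves. In direction $v$, the terms of $\ell$ for pairs in $H$ and for pairs of leaves have positive derivative. All other terms are constant. So there is no solution.

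Given $\vartheta\in(0,\frac12)$, choose $N$ so that $S\sim k^3/\vartheta$. Then $\theta\to\vartheta$ and $\pi(H)\to\vartheta$. By (a), a solution exists for large $k$, and its $y_i$ are bounded away from $0$ and $\infty$.

For distinct $i,j\in H$ we have $t_{ij}\asymp k$, so $B_{ij}\le1/t_{ij}=O(1/k)$. For $(i,j)\notin H\times H$ we have $t_{ij}=O(1/k)$, so $B_{ij}=1-O(1/k)$ unless $j\in N[i]$. For each $i$, these exceptional $j$ have total $\pi$-mass $O(k^2/S)=O(1/k)$.

Put $m=\sum_j\pi_jy_j$ and $m'=\sum_{j\notin H}\pi_jy_j$. By (4), uniformly in $i$,
$$y_i=1/m'+o(1)\quad(i\in H),\qquad y_i=1/m+o(1)\quad(i\notin H).$$
Summing against $\pi$ gives $(m-m')m'\to\vartheta$ and $mm'\to1-\vartheta$. Hence $m'^2\to1-2\vartheta$, so $y_i\to(1-2\vartheta)^{-1/2}$ on $H$. Together with (a), this proves (b).

**(c)** The function $P(\alpha)=\sum_id_i\alpha_i-\frac12\sum_{i,j}t_{ij}$ is concave and stationary at $\tilde\alpha$. Its maximum is therefore $P(\tilde\alpha)=\ell_0$. We have $\ell-P=\frac12\sum_{i,j}E_{ij}$, where $E_{ii}=t_{ii}$ and, writing $t=t_{ij}$,
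$$E_{ij}=t+\log\frac{F(t)}t=\int_0^t\Bigl(1-\frac{1-a(s)}s\Bigr)ds\in[0,t]\quad\text{on edges},$$
$$E_{ij}=t+\log(1-F(t))=\int_0^t(1-b(s))\,ds\in[0,\,t\min(1,t)]\quad\text{on non-edges}.$$
At an MLE, $e^{2\delta}\le2$ by (a). Therefore
$$\ell_0\le\ell(\tilde\alpha)\le\max\ell\le\ell_0+\tfrac S2\bigl(e^{2\delta}\omega+e^{4\delta}\eta\bigr)\le\ell_0+3S\theta .$$

The average of $\tilde p_{ij}$ over the edges is at most $\sum_i\pi_i\omega_i\le\theta$. By Jensen's inequality,
$$\ell_0=\sum_{\text{edges}}\log\tilde p_{ij}-\tfrac S2\le-\tfrac S2\log(e/\theta).$$
The two displays give (c). $\square$

## 5. Proofs of Theorem 2 and Corollary 3

**Logit.** Here $1-B_{ij}=t_{ij}/(1+t_{ij})$ for all $j\ne i$, and $1-B_{ii}=1$. Also $\eta\ge\pi_1$, because $\min(1,\tilde p_{1j})\ge\pi_1$ for every $j$. At a solution, therefore,
$$\tfrac12e^{-2\delta}\eta\le\kappa\le\pi_1+e^{2\delta}\eta\le(1+e^{2\delta})\eta .$$
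The lower bound and Lemma 6 give $e^{2\delta}\ge1+\eta/2$. Since $\eta\le1$, it follows that $\delta\ge\frac\eta2\log\frac32\ge\eta/5$.

If $\eta\le1/48$, then $\theta\le\frac14$ by (1). By Theorem 1 the MLE exists and $e^{2\delta}\le2$. Thus $\kappa\le3\eta\le\frac1{16}$, and (5) gives $\delta\le\frac{24}7\eta\le4\eta$.

**Cloglog.** Here $1-B_{ij}=0$ for $j\notin N[i]$, and $1-B_{ij}\in[\frac12,1]$ for $j\in N[i]$. Thus $\omega/2\le\kappa\le\omega$. Part (b) follows from (5) and Lemma 7.

The equivalences follow, since $\eta\to0$ if and only if $\theta\to0$, by (1). $\square$

**Corollary 3.** Let $\sigma=1/(\tau-1)\in(0,1)$. Then $S\asymp n$, $\Delta\asymp n^\sigma$ and $\pi_j\asymp n^{\sigma-1}j^{-\sigma}$. So $\theta\asymp(\Delta/n)^{1-\sigma}\to0$, and Theorem 1 applies. By Theorem 2 it remains to estimate $\eta$.

If $\tau<3$, then $\sigma>\frac12$ and $\tilde p_{1j}\asymp(j_0/j)^\sigma$, where $j_0=n^{3-\tau}$. Hence
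$$\eta\asymp n^{\sigma-1}\Bigl(\sum_{j\le j_0}j^{-\sigma}+j_0^\sigma\sum_{j_0<j\le n}j^{-2\sigma}\Bigr)\asymp(j_0/n)^{1-\sigma}=n^{-(\tau-2)^2/(\tau-1)} .$$

If $\tau\ge3$, then $\tilde p_{1j}=O(1)$, so $\eta\asymp\Delta\sum_jd_j^2/S^2$. The sum $\sum_jd_j^2$ has order $n\log n$ for $\tau=3$, and order $n$ for $\tau>3$. $\square$

## 6. Proof of Theorem 4

The MLE exists by Lemma 7. Put $x_j=e^{\hat\alpha_j}$, and let $x=x_h$ be the largest of these numbers. The likelihood equations are $\sum_{j\ne i}p_{ij}=d_i$, that is,
$$\frac{d_i}{x_i}=\sum_{j\ne i}\frac{x_j}{1+x_ix_j}.$$
Compare the sums for $i$ and $h$ term by term, matching $j=h$ in the first with $j=i$ in the second. This gives $d_i/x_i\ge d_h/x_h$. So $y_h=\max_iy_i=e^\delta$, by Lemma 6.

Put $z=x^2/(1+x^2)$. For distinct $j,k\ne h$,
$$(1+x^2)(1+x_jx_k)-(1+xx_j)(1+xx_k)=(x-x_j)(x-x_k)\ge0 .$$
This is equivalent to $z\,p_{jk}\le p_{hj}p_{hk}$. Summing over ordered pairs gives $z(S-2d_h)\le d_h^2$, and hence $x^2\le d_h^2/(S-2d_h-d_h^2)$. Therefore
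$$e^{-2\delta}=\frac{d_h^2}{Sx^2}\ge1-\frac{\Delta(\Delta+2)}S .$$

For a non-complete regular graph, the solution has $x_j^2=\Delta/(n-1-\Delta)$ for all $j$. So $e^{-2\delta}=1-(\Delta+1)/n=1-\Delta(\Delta+1)/S$. For a complete graph, the equations would force $p_{ij}=1$. $\square$

## 7. Proof of Theorem 5

For a general null model, $B$ need not be symmetric or have entries in $[0,1]$, and $\ell$ need not be concave. We use the following local result, which also bounds the error at each vertex separately.

**Proposition 8.** *Let $R>1$ and $Q=\{\alpha:\|\alpha-\tilde\alpha\|_\infty\le\log R\}$. Suppose that on $Q$, for all $i\ne j$,*
$$p_{ij}<1,\qquad|a_{ij}-1|\le At_{ij},\qquad|b_{ij}-1|\le K\min(1,\tilde p_{ij}).$$
*Put $\gamma_i=(1+A)\omega_i+K\eta_i$, $\gamma=\max_i\gamma_i$ and $\bar\gamma=\sum_i\pi_i\gamma_i$. If $\gamma\le(R-1)/(2R^2)$, then every maximizer $\hat\alpha$ of $\ell$ on $Q$ lies in the interior of $Q$, and*
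$$|\hat\alpha_i-\tilde\alpha_i|\le R^2\gamma_i+\tfrac12R^3\bar\gamma\qquad\text{for all }i.$$

*Proof.* At a maximizer put $m=\sum_j\pi_jy_j$ and $w_i=\sum_j\pi_jB_{ij}y_j$. The hypotheses give $\sum_j\pi_j|1-B_{ij}|\le\gamma_i$, so $|w_i-m|\le R\gamma_i$. By (4) and maximality,
$$y_iw_i\le1\ \text{ if }y_i>1/R,\qquad y_iw_i\ge1\ \text{ if }y_i<R .$$

Suppose that some $y_i=R$. Then $w_i\le1/R$. It follows that $m\le1/R+R\gamma<1$, and that $w_j\le1/R+2R\gamma\le1$ for all $j$. Every $j$ with $y_j<R$ then has $y_j\ge y_jw_j\ge1$. Thus $m\ge1$, a contradiction.

Suppose that some $y_i=1/R$. Then $w_i\ge R$. It follows that $m$ and all the $w_j$ are at least $R-2R\gamma\ge R-1+1/R>1$. Every $j$ with $y_j>1/R$ then has $y_j\le y_jw_j\le1$. Thus $m\le1$, again a contradiction.

So the maximizer is interior, and $w_i=1/y_i$. Since $w_i$ and $m$ are both at least $1/R$,
$$|\log y_i+\log m|\le R\,|w_i-m|\le R^2\gamma_i .$$
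Moreover $m^2-1=\sum_i\pi_iy_i(m-w_i)$, so $|m^2-1|\le R^2\bar\gamma$. Hence
$$|\log m|\le\tfrac12|m-1/m|\le\tfrac12R^3\bar\gamma .$$
Adding the two bounds completes the proof. $\square$

We now prove Theorem 5. Since $a_{ij}=1+\partial_i\varepsilon_{ij}$, we may take $A=C_0$.

Suppose that $s=Ct_{ij}\le1/140$. Then $e^{-\varepsilon_{ij}}-t_{ij}\ge1-s>0$, so $p_{ij}<1$. Since $b_{ij}=(1+\partial_i\varepsilon_{ij})/(e^{-\varepsilon_{ij}}-t_{ij})$,
$$|b_{ij}-1|\le\frac{s+(e^s-1)}{1-s}\le\frac{2s}{(1-s)^2}\le2.03\,Ct_{ij}.\tag{7}$$

**(a)** Take $R=1.1$. On $Q$ we have $t_{ij}\le1.21\,\tilde p_{ij}$, so $Ct_{ij}\le1.21/170<1/140$ for $i\ne j$. By (7) we may take $K=2.5C$. By (1),
$$\gamma\le C(\omega+2.5\eta)\le7C\rho\le\frac7{170}<\frac{0.1}{2.42}=\frac{R-1}{2R^2}.$$
Since $R^2+R^3/2<2$, Proposition 8 gives $\delta\le C(2\omega+5\eta)$. This is at most $9C\varepsilon_0$ by (1).

**(b)** Use (7) when $Ct_{ij}\le1/140$, and $|b_{ij}-1|\le L+1$ otherwise. In both cases
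$$|b_{ij}-1|\le140\,C(L+1)\min(1,t_{ij}).$$
Take $R=2$ and $K=560\,C(L+1)$. Then $\gamma\le561\,C(L+1)\max(\omega,\eta)\le\frac18$, and Proposition 8 gives $\delta\le8\gamma\le C'\max(\omega,\eta)$.

**(c)** Put $u=1-\rho$ and $R=1+u/4$. Then $R^2\le1+9u/16\le25/16$. On $Q$ we have $1-t_{ij}\ge1-R^2\rho\ge7u/16$ for $i\neq j$. Since $a_{ij}=1$ and $b_{ij}-1=t_{ij}/(1-t_{ij})$, we may take $A=0$ and $K=4/u$. Now
$$\gamma\le\omega+\frac{4\eta}u\le\frac{5\theta}u\le\frac{5u}{64}<\frac{2u}{25}\le\frac{R-1}{2R^2}.$$
Since $R^2+R^3/2<3$, Proposition 8 gives the stated bound. By concavity, the local maximum is global. $\square$

## 8. Degree-corrected blockmodels

Fix a partition of the vertices into any number of blocks $V_r$. For $i\in V_r$ and $j\in V_s$, consider the model
$$p_{ij}=F(t_{ij}),\qquad t_{ij}=\exp(\alpha_i+\alpha_j+\beta_{rs}),\qquad\beta_{rs}=\beta_{sr}.$$
Put
$$S_{rs}=\sum_{i\in V_r,\,j\in V_s}X_{ij},\qquad S_r=\sum_sS_{rs},\qquad\pi_i^*=\frac{d_i}{S_r},\qquad p^*_{ij}=\pi_i^*\pi_j^*S_{rs}.$$
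Thus $p^*_{ij}$ is the closed-form Poisson estimate of Karrer and Newman [10]. Block pairs with $S_{rs}=0$ are given $p_{ij}=0$ and are omitted from what follows. Define
$$\omega^*=\max_{i,s}\sum_{j\in N[i]\cap V_s}\pi_j^*,\qquad\eta^*=\max_{i,s}\sum_{j\in V_s}\pi_j^*\min(1,p^*_{ij}).$$

**Theorem 9.** *Suppose that for $0<t\le5\max_{i\ne j}p^*_{ij}$ the link $F$ is $C^1$, takes values in $(0,1)$, and satisfies*
$$|a(t)-1|\le Kt,\qquad |b(t)-1|\le K\min(1,t).$$
*If $\Gamma=2(1+K)\omega^*+10K\eta^*\le\frac16$, then the likelihood equations have a solution with $|\log(t_{ij}/p^*_{ij})|\le6\Gamma$ for all pairs.*

One may take $K=1$ for every saturating link. For the log link one may take $K=2$, provided $\max_{i\ne j}p^*_{ij}\le1/10$.

*Proof.* Write $t_{ij}=p^*_{ij}y_iy_jz_{rs}$. Let $\mathcal D$ be the compact convex set of $(y,z)$ such that
$$y_i\in[\tfrac12,2],\qquad\sum_{i\in V_r}\pi_i^*y_i=1,\qquad z_{rs}=z_{sr}\in\Bigl[\frac1{1+\Gamma},\frac1{1-\Gamma}\Bigr].$$
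On $\mathcal D$ we have $t_{ij}\le5p^*_{ij}$. Define $B$ from $a(t_{ij})$ and $b(t_{ij})$ as in Section 3. For $i\in V_r$, put
$$W_{is}=\sum_{j\in V_s}\pi_j^*B_{ij}y_j,\qquad w_i=\sum_s\frac{S_{rs}}{S_r}z_{rs}W_{is},\qquad U_{rs}=\sum_{i\in V_r}\pi_i^*y_iW_{is}.$$
As in (4), the likelihood equations for $\alpha_i$ and $\beta_{rs}$ are $y_iw_i=1$ and $z_{rs}U_{rs}=1$.

The hypotheses give
$$|W_{is}-1|\le2\sum_{j\in V_s}\pi_j^*|1-B_{ij}|\le\Gamma .$$
Hence $U_{rs}=U_{sr}\in[1-\Gamma,1+\Gamma]$ and $w_i\in[1/\Lambda,\Lambda]$, where $\Lambda=(1+\Gamma)/(1-\Gamma)\le7/5$. Since $\Lambda^2<2$, the continuous map
$$y_i\mapsto\frac{1/w_i}{\sum_{j\in V_r}\pi_j^*/w_j},\qquad z_{rs}\mapsto\frac1{U_{rs}}$$
sends $\mathcal D$ into itself. By Brouwer's theorem it has a fixed point.

At a fixed point, $z_{rs}U_{rs}=1$, and $y_iw_i$ is constant on each block $V_r$. That constant equals
$$\sum_{i\in V_r}\pi_i^*y_iw_i=\sum_s\frac{S_{rs}}{S_r}z_{rs}U_{rs}=1 .$$
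So the fixed point solves the likelihood equations, and $y_i=1/w_i\in[1/\Lambda,\Lambda]$. Therefore
$$|\log(t_{ij}/p^*_{ij})|\le2\log\Lambda-\log(1-\Gamma)\le\frac{5\Gamma}{1-\Gamma}\le6\Gamma.\qquad\square$$
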